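\documentclass[english,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\begin{document}
\title{Flows Less Than Three in Complementary Graphs:\\ A Proof by Counting Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Li, X. Li and M. Wang [arXiv:1903.05809] proved that if a simple graph $G$ on at least $32$ vertices and its complement $G^c$ both have minimum degree at least $4$, then one of them has flow index less than $3$. Their proof combines a contraction method with a theorem on orientations of $8$-edge-connected graphs. We give a short elementary proof that needs neither, and that works already for $25$ vertices. Failure of the conclusion forces a sparse edge-cut in each of the two graphs, and counting the pairs of vertices separated by both cuts gives a contradiction.
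\\[2mm] \textbf{AMS Subject Classification (2020):} 05C21, 05C20, 05C07
\end{abstract}

\section{Introduction}

All graphs here are finite and loopless. Let $k\ge 2d>0$ be integers. A {\em circular $k/d$-flow} of a graph $G$ consists of an orientation and an integer function $f$ on the edges, with $d\le |f(e)|\le k-d$ for all $e$, such that inflow and outflow agree at each vertex. For $d=1$ it is called a {\em nowhere-zero $k$-flow}. The {\em flow index} $\phi(G)$, introduced in \cite{GTZ98}, is the smallest ratio $k/d$ for which such a flow exists, and is infinite if $G$ has a bridge. Much of the work on flows is driven by the following problem.

\begin{conjecture}[Tutte]
A nowhere-zero $3$-flow exists in every $4$-edge-connected graph.
\end{conjecture}

The conclusion is known under edge-connectivity $8$ by Thomassen \cite{Thom12}, and under edge-connectivity $6$ by Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13}. In another direction, Hou, Lai, Li and Zhang \cite{HLLZ12} considered a simple graph $G$ together with its complement $G^c$. They found a nowhere-zero $3$-flow in one of the two whenever $|V(G)|\ge 44$ and both have minimum degree at least $4$.

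An orientation is a {\em modulo $3$-orientation} if $d^+(v)-d^-(v)$ is divisible by $3$ for each vertex $v$. Li, Thomassen, Wu and Zhang expressed the inequality $\phi<3$ in these terms.

\begin{theorem}{\em (Li et al. \cite{LTWZ18})}\label{translate}
A connected graph has flow index less than $3$ exactly when one of its modulo $3$-orientations is strongly connected.
\end{theorem}

They also showed that $8$-edge-connected graphs have such orientations, even when other residues modulo $3$ are prescribed. A recent preprint of Jafari \cite{Jafari26} lowers $8$ to $6$. Using the result for $8$-edge-connected graphs, Li, Li and Wang strengthened the theorem of Hou et al.

\begin{theorem}{\em (Li, Li and Wang \cite{LLW19})}\label{LLW}
If $G$ is a simple graph on at least $32$ vertices with $\delta(G)\ge4$ and $\delta(G^c)\ge 4$, then $\phi(G)<3$ or $\phi(G^c)<3$.
\end{theorem}

The proof in \cite{LLW19} finds an $8$-edge-connected subgraph by a theorem of Nash-Williams. It then develops contraction, lifting and closure operations, shows that $K_{4,10}$ is contractible, and reduces one of $G$ and $G^c$ to a graph on at most five vertices, which is treated with Mader's splitting theorem. The purpose of this paper is to prove Theorem \ref{LLW} without any of these steps. We obtain it in the following slightly stronger form.

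\begin{theorem}\label{main}
If $G$ is a simple graph on at least $25$ vertices with $\delta(G)\ge4$ and $\delta(G^c)\ge 4$, then $G$ or $G^c$ has a strongly connected modulo $3$-orientation. Consequently, $\phi(G)<3$ or $\phi(G^c)<3$.
\end{theorem}

The orientation is obtained from first principles. The only result used without proof is Theorem \ref{translate}, which turns the first assertion into the second. We do not claim that $25$ is best possible, and we do not treat the further results of \cite{LLW19} on prescribed residues in graphs with at least $73$ vertices.

We look only for orientations in which $d^+(v)-d^-(v)$ is $0$ at vertices of even degree and $\pm3$ at vertices of odd degree. Once the signs are chosen, a theorem of Hakimi \cite{Hakimi65} reduces the problem to inequalities on edge-cuts. This starting point is well known. It is closely related to the balanced valuations of Bondy \cite{Bondy72} and Jaeger \cite{Jaeger76}, and it was used for quasi-random regular graphs by Alon and Pra{\l}at \cite{AP11} and for small $5$-regular graphs by Li, Luo and Wang \cite{LLW18}. The idea that a small cut of $G$ makes $G^c$ dense across that cut appears in \cite{LLW19}, for cuts of at most three edges. What we add is a way of choosing the signs (Lemma \ref{exists}) and a count that plays a cut of $G$ against a cut of $G^c$ (Lemma \ref{notboth}).

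Section 2 contains the cut condition, and Section 3 the proof of Theorem \ref{main}.

\medskip
{\bf Notation.} For a graph $G$ we write $V=V(G)$ and $n=|V|$. A vertex is {\em odd} or {\em even} according to its degree. For $X\subseteq V$, let $e(X)$ count the edges with both ends in $X$, and let $d(X)=d_G(X)$ count those with exactly one end in $X$. For a function $w$ on $V$, put $w(X)=\sum_{v\in X}w(v)$. Checking the contribution of each edge gives the usual submodular inequality
\begin{equation}\label{submod}
d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y).
\end{equation}

\section{Preliminaries}

\subsection{Orientations with prescribed degrees}

We include the standard path-reversal proof of Hakimi's theorem.

\begin{lemma}{\em (Hakimi \cite{Hakimi65})}\label{hakimi}
Let $G$ be a graph and $\ell:V\to\mathbb Z$. Suppose that $\ell(v)\equiv d(v)\pmod 2$ for all $v\in V$, and that $|\ell(X)|\le d(X)$ for all $X\subseteq V$. Then $G$ has an orientation with $d^+(v)-d^-(v)=\ell(v)$ for all $v\in V$.
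\end{lemma}
\begin{proof}
For any orientation, the numbers $g(v)=d^+(v)-d^-(v)-\ell(v)$ are even, and their sum is $0$ because $|\ell(V)|\le d(V)=0$. Choose an orientation minimizing $\sum_v|g(v)|$. If $g$ is not identically zero, take $u$ with $g(u)>0$, and let $X$ be the set of vertices reachable from $u$. Reversing a directed path from $u$ to another vertex $v$ lowers $g(u)$ by $2$, raises $g(v)$ by $2$, and changes no other value. By minimality, $g(v)\ge0$ for all $v\in X$, so $g(X)>0$. But no edge is directed out of $X$, so $g(X)=-d(X)-\ell(X)\le0$, a contradiction.
\end{proof}

\subsection{Signings and obstacles}

\begin{definition}
A {\bf signing} of $G$ is a function $w$ on $V$ that equals $0$ at even vertices and $\pm1$ at odd vertices, and satisfies $w(V)=0$. An {\bf obstacle} for $w$ is a nonempty set $X\subsetneq V$ with $d(X)\le 3|w(X)|$.
\end{definition}

\begin{lemma}\label{obstacle}
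If $G$ has no strongly connected modulo $3$-orientation, then every signing $w$ of $G$ has an obstacle with at most $n/2$ vertices.
\end{lemma}
\begin{proof}
Suppose that $w$ has no obstacle. Lemma \ref{hakimi} with $\ell=3w$ gives a modulo $3$-orientation. For any nonempty $X\subsetneq V$, the numbers of edges leaving and entering $X$ have sum $d(X)$ and differ by $3|w(X)|<d(X)$. Both numbers are therefore positive, so the orientation is strongly connected, a contradiction. Finally, if $X$ is an obstacle then so is $V\setminus X$, and one of the two has at most $n/2$ vertices.
\end{proof}

The next lemma is the only place where the minimum degree is used.

\begin{lemma}\label{small}
Let $G$ be simple with $\delta(G)\ge4$, and let $X$ be an obstacle for a signing $w$. Then $|X|\ge3$, and the following hold.
\begin{enumerate}
\item[(i)] If $|X|=3$, then $X$ induces a triangle whose vertices all have degree $5$ and the same sign.
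\item[(ii)] If $|X|=4$, then $|w(X)|\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x=|X|$ and $k=|w(X)|$. At least $k$ vertices of $X$ are odd, and these have degree at least $5$. Hence
\begin{equation}\label{degsum}
3k\ge d(X)=\sum_{v\in X}d(v)-2e(X)\ge 4x+k-x(x-1).
\end{equation}
Thus $x(5-x)\le 2k\le 2x$, which gives $x\ge3$ and (ii). If $x=3$, then $k=3$ and equality holds throughout (\ref{degsum}), which gives (i).
\end{proof}

\section{Proof of the main result}

Call a set $S\subseteq V$ {\bf sparse} in $G$ if $5\le |S|\le n/2$ and
$$
d_G(S)\le
\begin{cases}
3|S|-3, & \text{if } |S|\le 6,\\
3|S|, & \text{if } |S|\ge 7.
\end{cases}
$$

\begin{lemma}\label{exists}
Let $G$ be a simple graph with $n\ge 24$ and $\delta(G)\ge4$. If $G$ has no strongly connected modulo $3$-orientation, then $G$ has a sparse set.
\end{lemma}
\begin{proof}
Put $h(X)=d(X)-3|X|$. Among all sets of at most six vertices, including the empty set,
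\begin{equation}\label{choice}
\text{choose $U$ with $h(U)$ minimum and, subject to this, with $|U|$ maximum.}
\end{equation}
In particular, $h(U)\le h(\emptyset)=0$.

Call a signing $w$ {\em fair} if $|w(U)|\le1$. Since $G$ has an even number of odd vertices, any assignment of signs to the odd vertices of $U$ with sum $0$ or $\pm1$ extends to a fair signing. Under a fair signing, $U$ has at most three vertices of each sign. For each fair $w$, fix an obstacle $X_w$ of minimum size. By Lemmas \ref{obstacle} and \ref{small}, it exists and $3\le|X_w|\le n/2$.

\medskip
\noindent{\bf Case A} Some $X=X_w$ is not contained in $U$.

The set $X\cap U$ is smaller than $X$, so it is not an obstacle. Hence $d(X\cap U)\ge 3|w(X\cap U)|$, even if $X\cap U$ is empty. By (\ref{submod}),
$$
d(U\cup X)-d(U)\le d(X)-d(X\cap U)\le 3|w(X)|-3|w(X\cap U)|\le 3|X\setminus U|.
$$
Thus $h(U\cup X)\le h(U)\le0$, and (\ref{choice}) forces $|U\cup X|\ge7$. If $|X|\le6$, then $|U\cup X|\le 12\le n/2$, and $U\cup X$ is sparse. If $|X|\ge7$, then $X$ is sparse, because $d(X)\le3|w(X)|\le3|X|$.

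\medskip
\noindent{\bf Case B} Some $X=X_w$ is contained in $U$ and has at least four vertices.

Here $|w(X)|\le3$, so $d(X)\le9$ and $h(U)\le h(X)\le 9-12=-3$. If $|U|=4$, then $U=X$, and Lemma \ref{small}(ii) contradicts the fairness of $w$. So $5\le|U|\le6$, and $U$ is sparse.

\medskip
\noindent{\bf Case C} Every $X_w$ is contained in $U$ and has three vertices.

By Lemma \ref{small}(i), each $X_w$ is a triangle of vertices of degree $5$ and of one sign. By fairness, $U$ therefore has five or six odd vertices. In either case they have exactly ten partitions into two parts, one of which has size three. Each such partition is the partition by sign of some fair $w$, and $X_w$ is one of its parts. Distinct partitions share no part, so we obtain ten distinct triangles.

Let $S\subseteq U$ be the union of their vertex sets. Then $5\le|S|\le6$. An edge lies in at most four triangles within $S$, so $e(S)\ge 30/4$, that is, $e(S)\ge8$. Hence
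$$d(S)=5|S|-2e(S)\le 5|S|-16\le 3|S|-4,$$
and $S$ is sparse.
\end{proof}

\begin{lemma}\label{notboth}
If $G$ is a simple graph with $n\ge25$, then $G$ and $G^c$ do not both have a sparse set.
\end{lemma}
\begin{proof}
Suppose that $S$ is sparse in $G$ and $T$ is sparse in $G^c$. Put $s=|S|$, $t=|T|$ and $m=n/2$. By symmetry, assume that $5\le s\le t\le m$.

Say that a set {\em separates} a pair of vertices if it contains exactly one of them. Let $N$ be the number of pairs separated by both $S$ and $T$. Each such pair is an edge of $G$ or of $G^c$, so
\begin{equation}\label{upper}
N\le d_G(S)+d_{G^c}(T).
\end{equation}
The pairs separated by exactly one of $S$ and $T$ are those separated by their symmetric difference. If this symmetric difference has $r$ vertices, then
\begin{equation}\label{identity}
2N=s(n-s)+t(n-t)-r(n-r).
\end{equation}

Suppose first that $s+t\le m$. Since $r\le s+t$ and $x(n-x)$ increases on $[0,m]$, we may replace $r$ by $s+t$ in (\ref{identity}) to get $N\ge st$. The definition of a sparse set gives $d_G(S)\le 5s-13$ and $d_{G^c}(T)\le 5t-13$. By (\ref{upper}), $st\le 5s+5t-26$. This says that $(s-5)(t-5)\le-1$, which is impossible.

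Now suppose that $s+t>m$, so that $0\le m-t<s$. We have $r(n-r)\le m^2$ and $t(n-t)=m^2-(m-t)^2$. Hence (\ref{identity}) gives
$$
2N\ge s(2m-s)-(m-t)^2\ge s(2m-s)-s(m-t)=sm+s(t-s).
$$
If $s\ge6$, then $m>12$ yields
$$2N>12s+6(t-s)=2(3s+3t).$$
If $s=5$, then $d_G(S)\le12$, while $m\ge t$ and $4m\ge50$ yield
$$2N\ge 5m+5t-25\ge 6t+25>2(12+3t).$$
Both inequalities contradict (\ref{upper}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} By Lemma \ref{notboth}, one of $G$ and $G^c$ has no sparse set. By Lemma \ref{exists}, that graph has a strongly connected modulo $3$-orientation, and by Theorem \ref{translate} its flow index is less than $3$. $\blacksquare$

\end{document}
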